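\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}
\title[Ehrhart roots of composition polytopes]
{Ehrhart roots of composition polytopes and a Lee--Yang theorem for the Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapoton conjectured that the Ehrhart polynomial of the polytope associated to a composition $(r_1,\dots,r_k)$ of $n$ has all its roots in the real interval $[-1,0]$. This paper proves two asymptotic forms of this conjecture. The number of roots outside $[-1,0]$ is shown to be $o(n)$ whenever the largest part is $o(n)$, and hence for almost all compositions. It is also shown to be $O(n/\min(r_1,r_k))$ for every composition. The proofs rest on an invariant cone for the heat equation on a half-line. The same cone shows that the signs of a Brownian bridge at arbitrary times have the Lee--Yang property.
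\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\sigma=(r_1,r_2,\dots,r_k)$ be a composition of $n$, with partial sums $s_i=r_1+\cdots+r_i$. The \emph{composition polytope} $\qQ_\sigma$ consists of the points of $\RR^n_{\ge 0}$ which satisfy $x_1+\cdots+x_{s_i}\le s_i$ for $1\le i\le k$. It is the polytope of a linear arbor in the sense of Chapoton~\cite{Cha25} and a Pitman--Stanley polytope~\cite{SP02}. We denote its Ehrhart polynomial by $E_\sigma(m)$, so that $E_\sigma(m)=\#(m\qQ_\sigma\cap\NN^n)$ for $m\in\NN$. For the two extreme compositions,
\[ E_{(n)}(m)=\frac1{n!}\prod_{j=1}^n(nm+j),\qquad
E_{(1,\dots,1)}(m)=\frac{m+1}{n!}\prod_{j=2}^n\bigl((n+1)m+j\bigr). \]
Chapoton predicted that the location of these roots is a general phenomenon.

\begin{conjecture}[\cite{Cha25}] \label{conj:main}
The polynomial $E_\sigma(m)$ has $n$ roots in the real interval $[-1,0]$ for every composition $\sigma$ of $n$.
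\end{conjecture}

Athanasiadis~\cite{Ath26} confirmed several conjectures of Chapoton on composition polytopes and left this one open. Later work has addressed one of its consequences, \emph{magic positivity}, meaning that the Ehrhart polynomial is a nonnegative combination of the polynomials $m^i(1+m)^{n-i}$. This property was proven for Pitman--Stanley polytopes with positive parameters by Avila--Ferroni--Morales~\cite{AFM26}, for a family of arbor polytopes by Athanasiadis--Xiao--Yan~\cite{AXY26} and for all preorder polytopes, which include composition polytopes, by Thawinrak~\cite{Tha26}. Magic positivity excludes real roots outside $[-1,0]$, but it does not force any root to be real. Indeed, Ehrhart polynomials of preorder polytopes may have nonreal roots~\cite{AC26}.

Let $\nu(\sigma)$ be the number of roots of $E_\sigma(m)$ outside $[-1,0]$, counted with multiplicity. By the previous discussion, this is the number of nonreal roots. The first main result of this paper shows that almost all roots are real, unless some part is comparable to $n$.

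\begin{theorem} \label{thm:small}
For every $\varepsilon>0$ there exists $\delta>0$ such that $\nu(\sigma)\le\varepsilon n$ for every composition $\sigma$ of $n$ with all parts at most $\delta n$.
\end{theorem}

The largest part of a uniformly random composition of $n$ is $O(\log n)$ with high probability. Thus, $\nu(\sigma)=o(n)$ for almost all compositions. The second main result, which is used in the proof of the first, concerns large parts.

\begin{theorem} \label{thm:ends}
There exists an absolute constant $C$ such that
\[ \nu(\sigma)\le \frac{Cn}{\min(r_1,r_k)} \]
for every composition $\sigma=(r_1,\dots,r_k)$ of $n$. In particular, $\nu(Nr_1,\dots,Nr_k)$ remains bounded as $N\to\infty$.
\end{theorem}

Nothing is assumed here about the number or the sizes of the other parts. These theorems do not settle Conjecture~\ref{conj:main}, which asserts that $\nu(\sigma)=0$; see Remark~\ref{rem:left} for what is missing.

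The reason why real roots appear is probabilistic. For large parts, the oscillation of $E_\sigma$ on $(-1,0)$ is governed by the characteristic function of a weighted sum of signs of a Brownian bridge (see Remark~\ref{rem:limit}). The third main result implies that such characteristic functions have only real zeros.

\begin{theorem} \label{thm:LY}
Let $B$ be a Brownian bridge on $[0,1]$ and let $0<t_1<\cdots<t_k<1$. Then, $\EE\exp\bigl(\sum_j h_j\sgn B_{t_j}\bigr)\neq0$ for all complex numbers $h_1,\dots,h_k$ with positive real parts.
\end{theorem}

This is the property which Lee and Yang~\cite{LY52} established for Ising ferromagnets. The extensions of their theorem in \cite{LS81,New74} concern fields coupled to the spins themselves, rather than to their signs. To the best of our knowledge, Theorem~\ref{thm:LY} is new.

Section~\ref{sec:heat} constructs an invariant cone for the heat equation on a half-line and proves Theorem~\ref{thm:LY}. Section~\ref{sec:formula} expresses $E_\sigma$ on $(-1,0)$ in terms of a product of contractions of $L^2(\RR)$, and Section~\ref{sec:dominant} transfers the results of Section~\ref{sec:heat} to such products. Theorems~\ref{thm:ends} and~\ref{thm:small} are proven in Sections~\ref{sec:ends} and~\ref{sec:small}, respectively.

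Throughout this paper, $s_1,\dots,s_{k-1}$ are called the \emph{cuts} of $\sigma$ and $s_0=0$. We write $X\lesssim Y$ for $X=O(Y)$ and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Unmarked norms are $L^2$ norms, $H^j$ denotes the usual Sobolev space and $\hat\rho(\xi)=(2\pi)^{-1/2}\int\rho(p)e^{i\xi p}dp$. We refer to \cite{Ran95} for potential theory and to \cite{Bil68} for the convergence of empirical processes and of uniformly random lattice paths to the Brownian bridge.

\section{An invariant cone}
\label{sec:heat}

This section studies solutions of the heat equation on a half-line which gain no energy through the boundary, and proves Theorem~\ref{thm:LY}. The idea of deriving an invariant cone from a spectral gap comes from the theory of inertial manifolds; see, for instance, \cite{MS88}.

We fix $\gamma$ with $3/4<\gamma<13/16$. Let $0<T_0\le\infty$. A \emph{passive solution} on $(0,T_0)$ is a weakly continuous map $f$ from $(0,T_0)$ to the complex space $L^2(0,\infty)$ such that:
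\begin{itemize}
\item[(P1)] $f_t=f_{xx}/2$ for $x>0$, in the sense of distributions (so $f$ is smooth for $x>0$);
\item[(P2)] $\|f_x(t)\|^2$ is locally integrable and $\frac{d}{dt}\|f\|^2\le-\|f_x\|^2$ in the sense of distributions;
\item[(P3)] $\|f(t)\|+t^{-1}\|x^2f(t)\|\lesssim t^{-\gamma}$ for $0<t<T_0$.
\end{itemize}
No boundary condition is imposed, other than the one implicit in (P2).

\begin{lemma} \label{lem:tail}
Every passive solution satisfies $|f|+\sqrt t\,|f_x|\lesssim t^{-\gamma-1/4}e^{-x^2/3t}$ for $x\ge\sqrt t$.
\end{lemma}

\begin{proof}
Let $g(t,x)=\int_x^\infty(y-x)f(t,y)\,dy$. By (P3), weak continuity and the Cauchy--Schwarz inequality, $g$ is continuous for $t>0$, $x\ge0$ and $|g|\lesssim t^{3/4-\gamma}$. By Hardy's inequality, $\|g(t)\|\lesssim t^{1-\gamma}$. The distribution $g_t-f/2$ is affine in $x$ and $f,g$ are square integrable in $x$. Hence it vanishes and $g$ solves the heat equation. We represent $g$ by its boundary values and its values at time $t_0$ and let $t_0\to0$. Since $\|g(t_0)\|\to0$, we get
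\[ g(t,x)=\int_0^tg(t-s,0)\,k(s,x)\,ds,\qquad k(s,x)=\frac{xe^{-x^2/2s}}{\sqrt{2\pi s^3}}. \]
We have $|\partial_x^jk(s,x)|\lesssim t^{-1-j/2}e^{-x^2/3t}$ for $s\le t\le x^2$ and $j\le3$. Since $f=g_{xx}$, the proof follows.
\end{proof}

Given $0<T\le\infty$ and $t<\min(T,T_0)$, we set
\[ v=t(1-t/T),\qquad \tau=\frac12\log\frac{t}{1-t/T},\qquad x=\sqrt v\,y \]
and $U(\tau,y)=\sqrt t\,e^{x^2/2t}f(t,x)$. Then, (P1) becomes $U_\tau=U_{yy}-yU_y$. Norms and inner products of functions of $y$ refer to the probability measure $\kappa e^{-y^2/2}dy$ on $(0,\infty)$, where $\kappa=\sqrt{2/\pi}$. Thus, $\|1\|=\|y\|=1$ and $\langle1,y\rangle=\kappa$. We write
\[ U=\ell y+U^\perp,\qquad \ell=\langle U,y\rangle,\qquad Q=|\ell|^2-\|U^\perp\|^2 \]
and note that $\ell$ is continuous in $t$.

\begin{proposition} \label{prop:cone}
Let $f$ be a passive solution on $(0,T_0)$ which is not identically zero.
\begin{itemize}
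\item[(a)] For every $T$, each point of $(0,\min(T,T_0))$ has a neighborhood in which $Q$ is almost everywhere bounded below by a positive constant. In particular, $\ell$ never vanishes.
\item[(b)] We have $T_0<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\|U\|^2=\int_0^\infty|f|^2W\,dx$, where
\[ W(t,x)=\frac{\kappa t}{\sqrt v}\exp\Bigl(\frac{x^2}{2t}-\frac{x^2}{2(T-t)}\Bigr). \]
We claim that, in the sense of distributions,
\begin{equation} \label{eq:weighted}
\frac d{dt}\int|f|^2W\,dx\le\int\bigl(|f|^2W_t-|f_x|^2W-\re(\bar ff_x)W_x\bigr)\,dx.
\end{equation}
With $W(t,0)$ in place of $W$, this follows from (P2). With $W(t,x)-W(t,0)$ in place of $W$, it holds with equality by (P1) and integration by parts. Indeed, this weight is $O(x)$ near zero, so that a cutoff at $x=\epsilon$ produces an error $O(\int_0^{2\epsilon}|ff_x|\,dx)$, while a cutoff at infinity is harmless by Lemma~\ref{lem:tail}. Adding the two proves the claim.

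We now express $f$ in terms of $U$ and integrate the term containing $\re(\bar UU_y)$ by parts. The terms containing $|U|^2$ cancel and the right-hand side of~(\ref{eq:weighted}) becomes $-\|U_y\|^2/v$. Since $d\tau=dt/2v$, this gives the first of the relations
\[ \frac d{d\tau}\|U\|^2\le-2\|U_y\|^2,\qquad \frac{d\ell}{d\tau}=-\langle U_y,1\rangle. \]
The second follows by testing the equation for $U$ against $y$, which vanishes on the boundary. Since $U_y=\ell+U^\perp_y$ and $Q=2|\ell|^2-\|U\|^2$, the cross terms cancel and
\begin{equation} \label{eq:Q}
\frac{dQ}{d\tau}\ge-2|\ell|^2+2\|U^\perp_y\|^2.
\end{equation}
Since $U^\perp$ is orthogonal to $y$,
\begin{equation} \label{eq:angle}
|\langle U^\perp,1\rangle|=|\langle U^\perp,1-\kappa y\rangle|\le\sqrt{1-\kappa^2}\,\|U^\perp\|.
\end{equation}
Expanding in even Hermite polynomials, we conclude that
\[ \|U^\perp_y\|^2\ge2\bigl(\|U^\perp\|^2-|\langle U^\perp,1\rangle|^2\bigr)\ge\frac4\pi\|U^\perp\|^2. \]
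Since $4/\pi>5/4$, it follows from~(\ref{eq:Q}) that
\begin{equation} \label{eq:two}
\frac{dQ}{d\tau}+2Q\ge0,\qquad \frac{dQ}{d\tau}+\frac94Q\ge\frac14\|U\|^2.
\end{equation}

By Lemma~\ref{lem:tail} and (P3), $\|U\|^2\lesssim t^{1/2-2\gamma}$ for $t\le T/2$. Since $\gamma<13/16$, we get $e^{9\tau/4}Q\to0$ as $\tau\to-\infty$ and hence
\[ e^{9\tau/4}Q(\tau)\ge\frac14\int_{-\infty}^\tau e^{9\tau'/4}\|U(\tau')\|^2d\tau' \]
for almost every $\tau$. The integral is positive, since by (P2) a passive solution which vanishes on an initial interval vanishes identically. This proves (a).

Suppose that $T_0=\infty$ and take $T=\infty$. By (a) and the first inequality in~(\ref{eq:two}), $\|U\|^2\ge Q\gtrsim t^{-1}$ for almost every large $t$. This contradicts $\|U\|^2\lesssim t^{1/2-2\gamma}$, since $\gamma>3/4$.
\end{proof}

Let $\phi_t$ be the unit vector of $L^2(0,\infty)$ which is a positive multiple of $xe^{-x^2/2t}$ and set $L_f(t)=\int_0^\infty f(t,x)\phi_t(x)\,dx$.

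\begin{corollary} \label{cor:pair}
If $f$ is a nonzero passive solution, then $L_f$ never vanishes. If $f,g$ are nonzero passive solutions on $(0,2)$, then
\[ \operatorname*{ess\,lim\,sup}_{t\to1}\Bigl|\int_0^\infty f(t,x)\overline{g(2-t,x)}\,dx-L_f(1)\overline{L_g(1)}\Bigr|<|L_f(1)L_g(1)|. \]
\end{corollary}

\begin{proof}
For $T=2t$, the map $f(t)\mapsto U$ is a multiple of an isometry and sends $\phi_t$ to a positive multiple of $y$. Hence $L_f(t)$ is a positive multiple of $\ell$. Now let $T=2$ and let $U_1,U_2$ correspond to $f(t)$ and $g(2-t)$. The integral is equal to $(\ell_1\bar\ell_2+\langle U_1^\perp,U_2^\perp\rangle)/(\kappa\sqrt2)$ and the first term of this sum tends to $L_f(1)\overline{L_g(1)}$ as $t\to1$. The proof follows from Proposition~\ref{prop:cone}~(a) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
For $\zeta\in\CC^{k-1}$, let $A_\pm(\zeta)$ be the expectation of the product of the $\zeta_j$ for which $j<k$ and $B_{t_j}<0$, restricted to the event $\pm B_{t_k}>0$.

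We first let $\zeta_j=e^{-2i\theta_j}$ with $\theta_j\in\RR$. Let $u$ evolve by the heat equation on $\RR$, starting from the Dirac mass at zero, and be multiplied by $e^{i\theta_j\sgn x}$ at time $t_j$ for $j<k$. Then, $u(t,-x)=\overline{u(t,x)}$ and $|u|$ is dominated by the heat kernel. Since the multiplications preserve the norm, the restriction $f$ of $u\prod_{t_j<t}e^{-i\theta_j}$ to $x>0$ is a nonzero passive solution on $(0,1)$. For $T=1$ and $t=t_k$, the number $A_+(\zeta)$ is a nonzero multiple of $\langle U,1\rangle$. Here $Q$ is continuous, so Proposition~\ref{prop:cone} and~(\ref{eq:angle}) give
\[ |\langle U,1\rangle|\ge\bigl(\kappa-\sqrt{1-\kappa^2}\bigr)|\ell|>0. \]
Thus, $A_+$ has no zeros on the unit torus.

Since $B_{t_j}$ and $B_{t_k}$ are positively correlated, $A_+\ne0$ also when $|\zeta_j|\le1$ and the other variables are equal to 1. By the argument principle, applied to one variable at a time, $A_+$ has no zeros in the closed unit polydisk. We conclude as in~\cite{Rue10}. By symmetry, $|A_-|=|A_+|$ on the torus and hence $|A_-|\le|A_+|$ on the polydisk. For $\zeta_j=e^{-2h_j}$, the expectation in the theorem is equal to $e^{\sum h_j}(A_++e^{-2h_k}A_-)$, which is nonzero.
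\end{proof}

\section{An integral formula}
\label{sec:formula}

This section gives a formula for $E_\sigma(-\mu)$, where $0<\mu<1$. For $\theta\in\RR$, let $R_\theta$ be the operator on real $L^2(\RR)$ with Fourier multiplier
\[ \cos\theta+i\sin\theta\,\tanh(\pi\xi). \]
It is a contraction which commutes with differentiation and has adjoint $R_{-\theta}$.

A \emph{system} consists of a smooth function $V:\RR\to\RR$ and a locally finite set of \emph{rotation times} $t_j>0$, with angles $\theta_j$, such that
\[ V(0)=V'(0)=0,\quad V''(0)=1,\quad |V'''|\le V'',\qquad \sum_{t_j\in I}|\sin\theta_j|\le3+7|I| \]
for every interval $I$ of length $|I|$. By integration, the conditions on $V$ imply that
\begin{equation} \label{eq:V}
e^{-|p|}\le V''\le e^{|p|},\qquad V\ge e^{-|p|}-1+|p|,\qquad V''\le1+|V'|\le2+2V.
\end{equation}
A \emph{solution} starting at $t_0$ is a family $(\rho_t)_{t\ge t_0}$ of real functions in $H^2(\RR)$ such that $\rho_t=e^{-(t-s)V}\rho_s$ if $[s,t)$ contains no rotation time, and $\rho_t=e^{-(t-t_j)V}R_{\theta_j}\rho_{t_j}$ if $t_j$ is the only rotation time in $[t_j,t)$.

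Given $T>0$, the \emph{reversed system} has the same $V$, rotation times $T-t_j$ (for $t_j<T$) and angles $-\theta_j$. If $\rho^\ast$ is a solution of the reversed system, then $\langle\rho_t,\rho^\ast_{T-t}\rangle$ has the same value for all $t$, other than rotation times, for which it is defined. We call this value the \emph{pairing} of $\rho$ and $\rho^\ast$ and denote it by $Z$.

To $\sigma$ and $\mu$ we associate
\[ w=\mu(1-\mu),\qquad \varphi=\mu^\mu(1-\mu)^{1-\mu},\qquad V(p)=\frac{\log(1-\mu+\mu e^p)-\mu p}{w}, \]
as well as $T=w(n+1)$ and the rotation times $ws_j$, with angles $\theta_j=\pi\mu r_{j+1}$, for $1\le j<k$. These data form a system, since $V'''=(1-2u)V''$ for $u=\mu e^p/(1-\mu+\mu e^p)$ and $|\sin\theta_j|\le2\pi wr_{j+1}$. Let $\rho^\ast$ be the solution of the reversed system, starting at $w$, for which
\begin{equation} \label{eq:back}
\rho^\ast_t=e^{(1/2-\mu)p-tV}\qquad\text{for } w\le t\le w(r_k+1).
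\end{equation}

\begin{proposition} \label{prop:formula}
Suppose that $wn>1$. There exists a solution $\rho$, starting at time 1 and depending continuously on $\mu$, whose pairing $Z$ with $\rho^\ast$ satisfies
\[ E_\sigma(-\mu)=\frac{\sqrt w}{\pi}\,\varphi^nZ. \]
For $1\le t\le wr_1$,
\begin{equation} \label{eq:forward}
\rho_t=\sqrt{(1-\mu)/\mu}\,\sin(\pi\mu r_1)\,e^{-p/2-tV}.
\end{equation}
Moreover, $\rho_{ws_j}$ depends only on $\mu$ and $r_1,\dots,r_j$. For fixed $s$, the function $\rho_{ws}$ is bounded in $H^2$, uniformly in $\sigma$ and locally uniformly in $\mu$.
\end{proposition}

\begin{proof}
A formula of Pitman and Stanley~\cite{SP02} (see \cite[Section~4]{Ath26}) states that
\[ E_\sigma(m)=\sum\binom{m+a_1}{a_1}\prod_{j=2}^n\binom{m+a_j-1}{a_j}, \]
where the sum ranges over the $(a_1,\dots,a_n)\in\NN^n$ with sum $n$ such that $a_1+\cdots+a_{s_j}\ge s_j$ for all $j$. For a power series $G(z)$, let $B_rG$ be obtained from $z^{-r}(1-z)^{r\mu}G(z)$ by deleting the negative powers of $z$. Setting $G_0=1/(1-z)$ and $G_j=B_{r_j}G_{j-1}$, the formula reads $E_\sigma(-\mu)=G_k(0)$.

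Let $\gG$ be the class of holomorphic functions on $\CC\smallsetminus[1,\infty)$ which are real on $(-\infty,1)$, are $O(1/|z|)$ at infinity and extend from the upper half-plane to locally H\"older continuous functions on its closure. Each $B_r$ preserves $\gG$. We write $v=e^p\mu/(1-\mu)$ and
\[ G^+(v)=G(1+v+i0),\qquad \rho_G(p)=\sqrt v\,\im G^+(v). \]
By Cauchy's formula, every $G\in\gG$ satisfies
\begin{equation} \label{eq:Cauchy}
G(z)=\frac1\pi\int_0^\infty\frac{\im G^+(v)}{1+v-z}\,dv.
\end{equation}
Hence $-\sqrt v\,\re G^+$ is the principal value convolution of $\rho_G$ with $1/(2\pi\sinh(p/2))$, an operator with multiplier $i\tanh(\pi\xi)$. The boundary value of $z^{-1}(1-z)^\mu$ is $e^{-i\pi\mu}v^\mu/(1+v)=e^{-i\pi\mu}\varphi e^{-wV}$ and the deleted powers of $z$ are real on $[1,\infty)$. Therefore,
\begin{equation} \label{eq:step}
\rho_{B_rG}=\varphi^re^{-wrV}R_{\pi\mu r}\,\rho_G,\qquad G(0)=\frac1\pi\langle\rho_G,\beta\rangle
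\end{equation}
for $G\in\gG$, where $\beta=\sqrt v/(1+v)=\sqrt w\,\rho^\ast_w$.

For $s_j<s\le s_{j+1}$ we define
\[ \rho_{ws}=\varphi^{-s_j}e^{-w(s-s_j)V}\sqrt v\,\im\bigl(e^{-i\pi\mu r_{j+1}}G_j^+\bigr), \]
so that $\rho_{ws_j}=\varphi^{-s_j}\rho_{G_j}$, and we continue without rotations for $s>n$. By induction, $G_j$ is the sum of $z^{-s_j}(1-z)^{s_j\mu-1}$ and a linear combination of the functions $z^{-a}(1-z)^{b\mu}$, for integers $0\le b<a\le s_j$, with coefficients which are polynomials in $\mu$. Thus, $G_j\in\gG$ if $ws_j\ge1$. Moreover, for $ws\ge1$, the function $\rho_{ws}$ is a linear combination of functions $v^b(1+v)^{-a}$ with $b\ge1/2$ and $a-b\ge1/2$. These belong to $H^2$, as functions of $p$. For fixed $s$, there are finitely many possibilities for the cuts less than $s$, and this gives the uniform bound. The other claims follow from the definition and~(\ref{eq:step}).
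\end{proof}

\begin{lemma} \label{lem:crude}
We have $|E_\sigma(-\mu)|\le(n+1)\varphi^n$ for all $\sigma$ and $0<\mu<1$.
\end{lemma}

\begin{proof}
There is a polynomial $C(y)=\sum_{j=0}^nc_jy^j$ such that $(B_{r_k}\cdots B_{r_1}G)(0)=\sum_jc_j\,[z^j]G$ for every power series $G$. In particular, $E_\sigma(-\mu)=C(1)$. Since $\|\beta\|=1$, Equations~(\ref{eq:Cauchy}) and~(\ref{eq:step}) give
\[ |\langle\rho_G,\beta\,C(1/(1+v))\rangle|\le\varphi^n\|\rho_G\| \]
for $G\in\gG$. Every smooth real function with compact support has the form $\rho_G$. Hence $\int_0^1C(y)^2dy=\|\beta\,C(1/(1+v))\|^2\le\varphi^{2n}$. Expansion in Legendre polynomials shows that $C(1)^2\le(n+1)^2\int_0^1C(y)^2dy$.
\end{proof}

\begin{remark} \label{rem:limit} \rm
Let us fix $\sigma$ and $\mu$, multiply all parts by $N$ and let $N\to\infty$. After rescaling $p$ by $\sqrt N$, the function $V$ becomes $p^2/2$ and the multiplier of $R_\theta$ becomes $e^{i\theta\sgn\xi}$. Thus, up to a positive factor, the value of the Ehrhart polynomial at $-\mu$ is
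\[ \sin(\pi\mu Nr_1)\Bigl(\EE\exp\Bigl(i\pi\mu N\sum_{j<k}r_{j+1}\sgn B_{s_j/n}\Bigr)+o(1)\Bigr). \]
This explains the relevance of Theorem~\ref{thm:LY}. The formula is not used below, since we need estimates which are uniform in $\sigma$.
\end{remark}

\section{Dominant solutions}
\label{sec:dominant}

This section shows that solutions which do not decay too fast inherit the properties of passive solutions. All constants depend only on $\gamma$, and not on the system. We set $|\rho|_t=\|\rho\|+t^{-1}\|\rho''\|$.

\begin{lemma} \label{lem:energy}
Every solution satisfies, for $s\le t$,
\[ \|\rho_t\|^2+2\int_s^t\langle V\rho_u,\rho_u\rangle\,du\le\|\rho_s\|^2,\qquad
\|\rho_t\|_{H^2}\lesssim\|\rho_s\|_{H^2}+\int_s^t\|\rho_u\|\,du. \]
In particular, $t|\rho_t|_t\lesssim s|\rho_s|_s+\int_s^t\|\rho_u\|\,du$ if $s\ge1$.
\end{lemma}

\begin{proof}
Let $e_j=\|\rho^{(j)}\|^2$ and $d_j=\langle V\rho^{(j)},\rho^{(j)}\rangle$. Rotations do not increase the $e_j$. Between rotations, integration by parts gives
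\[ \dot e_0=-2d_0,\quad \dot e_1=-2d_1+\int V''\rho^2,\quad \dot e_2=-2d_2+2\int V''(\rho'^2-\rho\rho''). \]
The first identity proves the first claim. Using $V''\le2+2V$ and $e_1\le\sqrt{e_0e_2}$, we get $\dot e_1\le-2d_1+2d_0+2e_0$ and $\dot e_2\le4d_1+2d_0+8\sqrt{e_0e_2}$. Hence $e=e_2+2e_1+3e_0$ satisfies $\dot e\le12\sqrt{e_0e}$ and the proof follows.
\end{proof}

We call the solution $e^{ap-tV}$, where $|a|\le1/2$ and $t\ge1$, \emph{Gaussian}. By~(\ref{eq:V}) and Lemma~\ref{lem:energy},
\begin{equation} \label{eq:Gauss}
\|e^{ap-tV}\|\asymp|e^{ap-tV}|_t\asymp t^{-1/4}.
\end{equation}
After the substitution $p=q/\sqrt t$, it converges in $L^2$ to $e^{-q^2/2}$ as $t\to\infty$, uniformly in $a$ and $V$.

For a solution $\rho$ starting at $t_0$ we set
\[ \Theta(t)=\sum_{t_0\le t_j<t}\theta_j,\qquad L(t)=e^{-i\Theta(t)}\int_0^\infty\hat\rho_t(\xi)\phi_t(\xi)\,d\xi. \]
For a Gaussian solution, $\re L(t)>0$ when $t$ is large.

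\begin{lemma} \label{lem:compact}
Consider a sequence of systems, of solutions $\rho$ starting at $t_0$, and of numbers $h\to\infty$ with $t_0/h^2\to0$. Let $\psi_t(q)$ be a constant multiple of $\rho_{h^2t}(q/h)$. Suppose that there is a constant $C$ such that, on each compact subset of $(0,T_0)$, eventually $|\psi_t|_t\le Ct^{-\gamma}$. Then, along a subsequence, the functions
\[ f_h(t,x)=e^{-i\Theta(h^2t)}\hat\psi_t(x),\qquad x>0, \]
converge to a passive solution $f$ on $(0,T_0)$ in the following sense: $f_h(t)\to f(t)$ in norm for almost every $t$, and $f_h(t_h)\to f(t)$ weakly whenever $t_h\to t$.
\end{lemma}

\begin{proof}
We work on a compact time interval. Between rotations, $\partial_t\psi=-V_h\psi$, where $V_h(q)=h^2V(q/h)$. By~(\ref{eq:V}) and Lemma~\ref{lem:energy},
\[ e^{-|q|/h}\le\frac{V_h(q)}{q^2/2}\le e^{|q|/h},\qquad V_h(q)\gtrsim\min(q^2,h|q|),\qquad \iint V_h\psi^2\,dq\,dt\lesssim1. \]

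Let $g$ be a smooth function with compact support in $(2x_0,\infty)$, where $x_0>0$, and define $g_h$ by $\hat g_h=e^{-q^2/h}\hat g$. Then, $g_h\to g$ and $V_h\hat g_h\to q^2\hat g/2$ in $L^2$, and the norm of $g_h$ on $(-\infty,x_0)$ is exponentially small in $h$. Consider $e^{-i\Theta(h^2t)}\int_\RR\hat\psi_tg_h$, which is equal to $\int f_hg+o(1)$. Between rotations, its derivative is $\frac12\int f_hg''+o(1)$. The multiplier of a rotation differs from $e^{i\theta_j}$ by $|\sin\theta_j|(1-\tanh\pi hx)$ in absolute value. Hence the jumps are $O(|\sin\theta_j|e^{-ch})$ for some $c>0$ and their total size is $O(h^2e^{-ch})$. The Arzel\`a--Ascoli argument gives a subsequence which converges weakly, in the stated sense, to a weakly continuous $f$ which satisfies (P1) and (P3).

The set of $\psi$ with $\|\psi\|_{H^2}\le A$ and $\int\min(q^2,|q|)\psi^2\,dq\le A$ is compact in $L^2$. For large $A$, it contains $\psi_t$ outside a set of times of measure $O(1/A)$. On a compact set, weak convergence implies norm convergence. Hence $\|f_h(t)-f(t)\|\to0$ in measure and, along a subsequence, almost everywhere.

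Finally, let $\tilde f_h$ be defined as $f_h$, with $\psi_t$ restricted to $|q|\le\sqrt h$. Then, $\int\|\tilde f_h-f_h\|^2dt\to0$. Since $\psi_t$ is real, $\|\psi_t\|^2=2\|f_h(t)\|^2$ and $\|\partial_x\tilde f_h\|^2\le(1+o(1))\int V_h\psi^2dq$. Lemma~\ref{lem:energy} and lower semicontinuity give $\|f(t)\|^2+\int_s^t\|f_x\|^2\le\|f(s)\|^2$ for almost all $s<t$, which is (P2).
\end{proof}

For a solution starting at $t_0\ge1$, let
\[ M(t)=\sup_{t_0\le s\le t}s^\gamma\|\rho_s\|,\qquad M_0=t_0^\gamma|\rho_{t_0}|_{t_0}. \]
By Lemma~\ref{lem:energy}, we have $M(3t)\le3M(t)$ and
\begin{equation} \label{eq:M}
t^\gamma|\rho_t|_t\lesssim M_0+M(t).
\end{equation}
We say that $\rho$ is \emph{dominant} at time $t$ if $M(t)>K_0M_0$, where $K_0$ is the constant of the next statement. Clearly, $\rho$ is then dominant at all later times. By~(\ref{eq:Gauss}), a solution which is Gaussian on $[1,t]$ is dominant at $t$ if $t$ is large.

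\begin{proposition} \label{prop:dominant}
There exist constants $K_0$ and $c_0>0$ such that the following hold whenever $\rho$ is dominant at time $t$.
\begin{itemize}
\item[(a)] $|\rho_t|_t\asymp\|\rho_t\|\asymp|L(t)|\asymp t^{-\gamma}M(t)$.
\item[(b)] $|L(t')-L(t)|\le|L(t)|/2$ for $t\le t'\le(1+c_0)t$.
\item[(c)] Let $T=2t$ and let $\rho^\ast$ be a solution of the reversed system which starts at $t_0^\ast\ge1$ and is also dominant at $t$. Define $L^\ast$ from $\rho^\ast$, let $\Theta$ be the sum of the $\theta_j$ with $t_0\le t_j\le T-t_0^\ast$ and set $A=e^{i\Theta}L(t)\overline{L^\ast(t)}$. Then,
\[ |Z/2-\re A|\le(1-c_0)|A|. \]
\end{itemize}
\end{proposition}

\begin{proof}
We first show that $t^\gamma\|\rho_t\|\gtrsim M(t)$ if $M(t)/M_0$ is large. Otherwise, there is a sequence of solutions and times with $M(t)/M_0\to\infty$ and $t^\gamma\|\rho_t\|/M(t)\to0$. We choose $s\le t$ with $s^\gamma\|\rho_s\|\ge M(t)/2$. Since $\|\rho_s\|\le\|\rho_{t_0}\|$, we have $s/t_0\to\infty$. We may assume that $t/s\to T_1\in[1,\infty]$. By~(\ref{eq:M}), Lemma~\ref{lem:compact} applies with $h^2=s$, $\|\psi_1\|=1$ and $T_0=2T_1$. The limit is nonzero, since $\|\psi_u\|\ge1$ for $u\le1$. By Proposition~\ref{prop:cone}~(b), $T_1$ is finite. But then the limit vanishes on $(T_1,2T_1)$, in contradiction with Corollary~\ref{cor:pair}.

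Together with~(\ref{eq:M}), this proves (a), except for the bound $|L(t)|\gtrsim\|\rho_t\|$. Suppose that this bound, or (b), or (c) fails for every choice of constants. We take a sequence of counterexamples with $K_0\to\infty$ and $c_0\to0$ and apply Lemma~\ref{lem:compact} with $h^2=t$, $\|\psi_1\|=1$ and $T_0=2$, as we may by the first part of the proof. The limit $f$ is again nonzero. We have $L(t')/\|\rho_t\|\to L_f(1)$ whenever $t'/t\to1$, and $L_f(1)\ne0$ by Corollary~\ref{cor:pair}. This rules out the first two cases.

In the third case, $\rho^\ast$ yields a nonzero passive solution $g$ as well and we may assume that $e^{i\Theta}\to\zeta$. By Plancherel's theorem,
\[ \frac{Z}{2\|\rho_t\|\|\rho_t^\ast\|}\to\re\Bigl(\zeta\int_0^\infty f(u,x)\overline{g(2-u,x)}\,dx\Bigr) \]
for almost every $u\in(0,2)$. Letting $u\to1$, we contradict Corollary~\ref{cor:pair}.
\end{proof}

\section{Compositions with large end parts}
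\label{sec:ends}

This section proves Theorem~\ref{thm:ends}. Unless stated otherwise, dominance refers to $\gamma=0.8$. In the following lemma, $\rho$ and $\rho^\ast$ are solutions, depending continuously on $\mu$, of the system associated to $(\sigma,\mu)$ and of its reverse.

\begin{lemma} \label{lem:count}
Let $J\subset(0,1)$ be a compact interval and $0<c,c^\ast\le(n+1)/2$. Suppose that $\rho$ and $\rho^\ast$ are dominant at $wc$ and $wc^\ast$, respectively, and that $\Theta=\pi\mu n'$ for every $\mu\in J$, where $n'$ is a constant. Suppose also that continuous branches of $\arg L(wc)$ and $\arg L^\ast(wc^\ast)$ have oscillation at most $D$ on $J$. Then, there is an increasing sequence of at least
\[ n'|J|-O\bigl(1+D+\log(n/c)+\log(n/c^\ast)\bigr) \]
points of $J$ at which $Z$ alternates in sign and $|Z|\gtrsim\|\rho_{T/2}\|\|\rho^\ast_{T/2}\|$.
\end{lemma}

\begin{proof}
We join $c$ to $(n+1)/2$ by a geometric progression with ratio at most $1+c_0$. By Proposition~\ref{prop:dominant}~(b), $L(T/2)/L(wc)$ is a product of $O(1+\log(n/c))$ continuous functions of $\mu$ with positive real part. A similar statement holds for $L^\ast$. Hence a continuous branch of $\arg A-\pi\mu n'$ has oscillation $O(1+D+\log(n/c)+\log(n/c^\ast))$ on $J$. We choose points at which $\arg A$ is equal to successive multiples of $\pi$ and apply parts (a) and (c) of the proposition.
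\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $r=\min(r_1,r_k)$ and let $C_1$ be a large constant. We may assume that $k\ge2$ and $r>2C_1$. Let $J=[C_1/r,1-C_1/r]$, so that $wr\ge C_1/2$ on $J$. By Proposition~\ref{prop:formula},
\begin{equation} \label{eq:Z0}
E_\sigma(-\mu)=\frac{1-\mu}{\pi}\,\varphi^n\sin(\pi\mu r_1)\,Z_0(\mu),
\end{equation}
where $Z_0$ is the pairing of $\rho^\ast$ with the solution which is equal to $e^{-p/2-tV}$ for $1\le t\le wr_1$. Both solutions are Gaussian on $[1,wr]$. Hence Lemma~\ref{lem:count} applies with $c=c^\ast=r$, $n'=n-r_1$ and $D=\pi$. It shows that $Z_0$ has at least $(n-r_1)|J|-O(\log(n/r))$ zeros in $J$.

The sine has at least $r_1|J|-1$ zeros in $J$. Since $Z_0$ is continuous, a common zero of the two factors is a multiple root of $E_\sigma$. Therefore, $\nu(\sigma)\le2C_1n/r+O(\log(n/r))$.
\end{proof}

\section{Compositions with small parts}
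\label{sec:small}

This section proves Theorem~\ref{thm:small}. When the end parts are small, dominance is no longer automatic. We deduce it, for most $\mu$, from the fact that the volume of $\qQ_\sigma$ is too large for $E_\sigma$ to be very small on a substantial part of $[-1,0]$.

Let $\Omega$ be the complement of $[-1,0]$ in the Riemann sphere. The function
\[ F_\sigma(m)=\sqrt n\,E_\sigma(m)/\Lambda(m)^n,\qquad \Lambda(m)=(1+m)(1+1/m)^m, \]
is holomorphic on $\Omega$. Its absolute value has the boundary values
\[ \Phi_\sigma(\mu)=\sqrt n\,|E_\sigma(-\mu)|/\varphi^n. \]
The leading coefficient of $E_\sigma$ is the volume of $\qQ_\sigma$. It is equal to $P_\sigma n^n/n!$, where $P_\sigma$ is the probability that, for every $j$, at least $s_j$ of $n$ independent uniform points of $[0,1]$ lie in $[0,s_j/n]$. Thus, $F_\sigma(\infty)\asymp P_\sigma\ge P_{(1,\dots,1)}\ge1/n$. Let $d\omega=d\mu/(\pi\sqrt w)$, which corresponds to the harmonic measure of $\Omega$ at infinity. By subharmonicity,
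\begin{equation} \label{eq:Jensen}
\int\log\Phi_\sigma\,d\omega\ge\log P_\sigma-O(1).
\end{equation}

We fix a continuous function $\chi:(0,1)\to[0,1]$, supported on a compact interval $I$, and write $\int\chi\,d\omega=1-\alpha$. From now on, constants may depend on $\chi$. In particular, $w\asymp1$ on $I$. The first lemma is a converse to~(\ref{eq:Jensen}) for compositions with large end parts.

\begin{lemma} \label{lem:equality}
Consider a sequence of compositions $\sigma$ with $k\ge2$, $n\to\infty$ and $r_1,r_k\ge\epsilon n$, for fixed $\epsilon>0$. Suppose that the sets of cuts, divided by $n$, converge to $S$ in the Hausdorff metric and let $P$ be the probability that a Brownian bridge is nonnegative on $S$. Then,
\[ \limsup\int\chi\log\Phi_\sigma\,d\omega\le(1-\alpha)\log P+O(1), \]
with a constant independent of $\epsilon$, and $\limsup\int_I(\log\Phi_\sigma)^2d\omega=O_\epsilon(1)$.
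\end{lemma}

\begin{proof}
We have $\Phi_\sigma=O_\epsilon(w^{-3/2})$ on $(0,1)$. This follows from~(\ref{eq:Gauss}) and~(\ref{eq:Z0}) if $w\epsilon n>1$ and from Lemma~\ref{lem:crude} otherwise. By subharmonicity, the $F_\sigma$ are uniformly bounded on $\Omega$, away from $-1$ and $0$.

For a positive integer $m$, the ratio $E_\sigma(m)/\binom{mn+n}{n}$ is the probability that, for every $j$, a uniformly random lattice path from $(0,0)$ to $(n,mn)$ has its $s_j$th east step at height at most $ms_j$. The minimum of the bridge on $S\subseteq[\epsilon,1-\epsilon]$ has no atoms, by the Cameron--Martin theorem. Hence this ratio tends to $P>0$. The positive integers accumulate at $\infty\in\Omega$. Thus, by Stirling's formula and Vitali's theorem,
\[ F_\sigma(m)\to P\sqrt{(1+m)/(2\pi m)} \]
locally uniformly on $\Omega$.

The zeros of $F_\sigma$ therefore tend to the boundary of $\Omega$. Their number is bounded by Theorem~\ref{thm:ends}, so their contribution to the Poisson--Jensen formula tends to zero. As a result, the Poisson integrals of $\log\Phi_\sigma$ converge pointwise to that of
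\[ \log P+\tfrac12\log\bigl((1-\mu)/(2\pi\mu)\bigr). \]
The functions $\log\Phi_\sigma$ are bounded in $L^1(\omega)$, by the upper bound above and~(\ref{eq:Jensen}). Hence they converge weakly, as measures, to the displayed function. This proves the first claim.

Let $\mu\in I$. Since $\log|\Lambda|$ is Lipschitz near $-I$, the functions
\[ z\mapsto\frac{\sqrt n\,E_\sigma(-\mu-z/n)}{\varphi(\mu)^n\sin(\pi r_1(\mu+z/n))} \]
are uniformly bounded on each fixed disk, for large $n$. Here we use the maximum principle near the zeros of the sine, which are removable singularities by~(\ref{eq:Z0}). By Lemma~\ref{lem:count} and Proposition~\ref{prop:dominant}~(a), each of these functions is bounded away from zero, in terms of $\epsilon$, at some real $z=O_\epsilon(1)$. Hence the logarithms of their absolute values are bounded in $L^2[-1,1]$. Since $\log|\sin|$ is locally square integrable, the second claim follows by covering $I$ with intervals of length $2/n$.
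\end{proof}

We treat the two ends of $\sigma$ simultaneously. The \emph{position} of a cut $s_j$ is $s_j$ if we work from the left end, with the system associated to $(\sigma,\mu)$, and $n+1-s_j$ if we work from the right end, with the reversed system. For a solution $\rho$ of the relevant system and $ws\ge1$, we set
\[ u(s)=s^{1/4}|\rho_{ws}|_{ws}. \]
By Lemma~\ref{lem:energy}, $u(s')\lesssim(s'/s)^{1/4}u(s)$ for $s\le s'$. Moreover,
\begin{equation} \label{eq:free}
u(s')\lesssim u(s)\qquad\text{if no cut has position in }(s,s').
\end{equation}
This follows from the same lemma and the bound $\|e^{-tV}\rho\|\lesssim t^{-1/4}\|\rho\|_\infty\lesssim t^{-1/4}\|\rho\|^{3/4}\|\rho''\|^{1/4}$, valid for $t\ge1$.

A \emph{window} is a nonempty set $W$ of consecutive cuts. We denote by $P(W)$ the probability that a standard Brownian motion is nonnegative at their positions.

\begin{lemma} \label{lem:window}
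For every $K>1$ there exists $t_1$ with the following property. If the least and greatest positions $c,c'$ in a window $W$ satisfy $t_1\le c\le c'\le Kc$, then there is a positive continuous function $N_W$ on $I$ such that:
\begin{itemize}
\item[(a)] $N_W\gtrsim(c'/c)^{-0.51}$;
\item[(b)] $u(c')\lesssim N_W\,u(c)$ for every solution;
\item[(c)] $\int\chi\log N_W\,d\omega\le(1-\alpha)\log P(W)+O(1)$.
\end{itemize}
The implied constants do not depend on $K$.
\end{lemma}

\begin{proof}
If $c=c'$, we take $N_W=1$. Otherwise, let $\tau$ be the composition of $2c'-1$ whose cuts have exactly the positions of those in $W$. The angles of $\tau$ and $\sigma$ agree at all but the rightmost of these cuts. Let $Z_0(\theta,\theta')$ be the pairing in~(\ref{eq:Z0}) for $\tau$, with the angles at the leftmost and rightmost cuts replaced by $\theta$ and $\theta'$. We define
\[ N_W=\sqrt{c'}\,\max_{\theta,\theta'}|Z_0(\theta,\theta')|. \]

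(a) Let $\rho^\theta$ be the solution which starts from the relevant end of $\tau$, is Gaussian up to position $c$, is rotated there by $\theta$ and then undergoes only the rotations at positions in $(c,c')$. For large $t_1$, it is dominant from position $c$ on, for both $\gamma=0.76$ and $\gamma=0.8$. By Proposition~\ref{prop:dominant}~(a),
\begin{equation} \label{eq:lower}
\|\rho^\theta_{ws}\|\gtrsim c^{-1/4}(s/c)^{-0.76}\qquad\text{for }s\ge c.
\end{equation}
Position $c'$ corresponds to the time $T/2$ for $\tau$ and the solution coming from the other end is Gaussian up to that time. We may choose the angle at $c'$ so that the number $A$ of Proposition~\ref{prop:dominant}~(c) is real. This gives
\begin{equation} \label{eq:NW}
N_W\gtrsim c'^{\,1/4}|\rho^\theta_{wc'}|_{wc'}\qquad\text{for every }\theta,
\end{equation}
and (a) follows from~(\ref{eq:lower}).

(b) Let $\rho$ be a solution with $u(c)=1$. We restart $\rho$ and the $\rho^\theta$ just after the rotation at position $c$ and discard all rotations at positions $c'$ or more. They are now solutions of the same system, and the real multiples of the $\rho^\theta$ form a two-dimensional real vector space. Let $K_1$ be a large constant and $s^\ast=\max(c',K_1c)$. By Proposition~\ref{prop:dominant}~(a), $L(ws^\ast)$ is a real linear isomorphism from this space to $\CC$. Hence there exist $x\in\RR$ and $\theta$ such that $L(ws^\ast)=0$ for the solution $\rho-x\rho^\theta$. This solution is not dominant at $ws^\ast$. Thus, by~(\ref{eq:M}),
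\begin{equation} \label{eq:fast}
|\rho_{ws}-x\rho^\theta_{ws}|_{ws}\lesssim(1+|x|)\,c^{-1/4}(s/c)^{-0.8}\qquad\text{for }c\le s\le s^\ast.
\end{equation}
For $s=K_1c$, inequalities (\ref{eq:lower}) and~(\ref{eq:fast}) yield $|x|K_1^{-0.76}\lesssim1+(1+|x|)K_1^{-0.8}$. Hence $|x|\lesssim1$ if $K_1$ is large enough. Part (b) now follows from~(\ref{eq:fast}) for $s=c'$, from~(\ref{eq:NW}) and from (a).

(c) It suffices to consider a sequence of windows with $c\to\infty$, for fixed $K$, such that the rescaled sets of cuts of $\tau$ converge. Given $a,b\in\NN$, let $\tau^{ab}$ be obtained from $\tau$ by moving the leftmost cut $a$ steps to the left and adding $b$ to the last part. The angles $\theta,\theta'$ at the two extreme cuts increase by $\pi\mu a$ and $\pi\mu b$, while the two Gaussian solutions have the same scaling limits as before. Thus, if $r$ is the first part of $\tau$, then~(\ref{eq:Z0}) gives
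\begin{equation} \label{eq:ab}
\Phi_{\tau^{ab}}(\mu)=\frac{1-\mu}{\pi}\sqrt{2c'}\,\bigl|\sin(\pi\mu(r-a))\,Z_0(\theta+\pi\mu a,\theta'+\pi\mu b)\bigr|+o(1)
\end{equation}
uniformly on $I$, for fixed $a,b$. By the second claim of Lemma~\ref{lem:equality}, there exists $\epsilon'>0$, depending on $K$ but not on $a,b$, such that replacing $\Phi_{\tau^{ab}}$ by $\max(\Phi_{\tau^{ab}},\epsilon')$ eventually increases $\int\chi\log\Phi_{\tau^{ab}}\,d\omega$ by at most 1.

The main term in~(\ref{eq:ab}) has the form $|H(\pi\mu a,\pi\mu b)|$, where $H$ is a trigonometric polynomial of bounded degree with coefficients $O_K(1)$. Since $Z_0$ is bilinear in $(\cos\theta,\sin\theta)$ and $(\cos\theta',\sin\theta')$, the mean of $\log|H|$ over the torus is at least $\log N_W-O(1)$. The functions $\log\max(|H|,\epsilon')$ form a bounded equicontinuous family. Hence, for irrational $\mu$, their averages over $0\le a,b<d$ converge uniformly to their means as $d\to\infty$. By bounded convergence, we may choose $d=d(K)$ so that eventually
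\[ \int\chi\log N_W\,d\omega\le\frac1{d^2}\sum_{a,b<d}\int\chi\log\Phi_{\tau^{ab}}\,d\omega+O(1). \]
We now apply the first claim of Lemma~\ref{lem:equality}. The limit set $S$ lies in one half of $[0,1]$. On that half, the bridge has density at most $\sqrt2$ with respect to Brownian motion started from the corresponding end. Therefore, $P\le\sqrt2\lim P(W)$ and the proof follows.
\end{proof}

\begin{proposition} \label{prop:most}
Let $\sigma$ be a composition of $n$ for which $(n+1)/2$ is the first or the last cut. Then, the Lebesgue measure of the set of $\mu\in(0,1)$ with $\Phi_\sigma(\mu)<n^{-0.54}$ tends to zero as $n\to\infty$, uniformly in $\sigma$.
\end{proposition}

\begin{proof}
We choose $\chi$ with $\alpha<0.01$ arbitrarily small, then $K$ large, and then $t_1$ large in terms of $K$. We work from the end for which $(n+1)/2$ is the greatest position of a cut, with the corresponding solution $\rho$ or $\rho^\ast$ of Section~\ref{sec:formula}. Let $c_1$ be the least position which is at least $t_1$. Given $c_j$, let $W_j$ consist of the cuts with positions in $[c_j,Kc_j]$ and let $c_{j+1}$ be the next position. We keep the windows $W_1,\dots,W_q$ for which $c_j\le n/(Kt_1)$, so that $q\le1+\log n/\log K$.

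By Proposition~\ref{prop:formula} and Lemma~\ref{lem:energy}, $u(t_1)=O_K(1)$. The solution from the other end is a bounded multiple of a Gaussian one up to the middle, so that $\Phi_\sigma\lesssim u((n+1)/2)$ on $I$. We apply Lemma~\ref{lem:window}~(b) within the windows and~(\ref{eq:free}) between them. This shows that
\[ D:=\sum_{j=1}^q\log N_{W_j}+Cq+C_K-\log\Phi_\sigma \]
is nonnegative on $I$ for suitable constants $C$ and $C_K$, of which only the latter depends on $K$.

The events which define $P_\sigma$ are decreasing in the $n$ independent points. By Harris' inequality~\cite{Har60}, the probability of an intersection of such events is at least the product of their probabilities. Each cut with position less than $t_1$ gives an event of probability at least $1/2$, since a binomial distribution with integer mean has that mean as its median. The cuts with positions greater than $n/(Kt_1)$ together give an event whose probability is bounded below in terms of $K$, by convergence to the bridge. The positions in $W_j$ lie between $t_1$ and $n/t_1$ and have ratios at most $K$. Hence, by convergence to Brownian motion, they give an event of probability at least $P(W_j)/2$ if $t_1$ is large. Therefore,
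\[ \sum_{j=1}^q\log P(W_j)\le\log P_\sigma+O(q)+O_K(1). \]
On the other hand, by~(\ref{eq:Jensen}) and Lemma~\ref{lem:crude},
\[ \int\chi\log\Phi_\sigma\,d\omega\ge\log P_\sigma-2\alpha\log n-O(1). \]
Combining these with Lemma~\ref{lem:window}~(c) and $P_\sigma\ge1/n$, we get
\[ \int\chi D\,d\omega\le3\alpha\log n+O(q)+O_K(1)\le5\alpha\log n, \]
provided that $K$, and then $n$, are large. Similarly, Lemma~\ref{lem:window}~(a) gives $\log\Phi_\sigma\ge-0.52\log n-D$ on $I$. By Markov's inequality, the set in question has $\omega$-measure at most $251\alpha$. Since the density of $\omega$ is at least $2/\pi$, the proof follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $\varepsilon<1$. Let $I=[\varepsilon/8,1-\varepsilon/8]$. Constants may depend on $\varepsilon$, and $\delta$ will be small in terms of $\varepsilon$. We fix $s^\circ$ with $ws^\circ\ge1$ on $I$ and regard the solutions $\rho,\rho^\ast$ of Section~\ref{sec:formula} as starting at $ws^\circ$. Then, $M_0\lesssim1$ for both.

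Since all parts are at most $\delta n$, there exist cuts with positions $c$ from the left and $c^\ast$ from the right, both in $[\sqrt\delta\,n,2\sqrt\delta\,n]$. These numbers are large, because $\delta n\ge1$. Let $\sigma'$ be the composition of $2c-1$ whose cuts are those of $\sigma$ up to $c$. Let $\sigma''$ be the composition of $2c^\ast-1$ defined in the same way from the right. Then, $\rho_{wc}$ is the same for $\sigma$ and $\sigma'$, and $\rho^\ast_{wc^\ast}$ is the same for $\sigma$ and $\sigma''$. We consider the set
\[ X=\{\mu\in I:\ \Phi_{\sigma'}(\mu)\ge(2c)^{-0.54},\ \Phi_{\sigma''}(\mu)\ge(2c^\ast)^{-0.54}\}. \]
By Proposition~\ref{prop:most}, its measure is at least $1-\varepsilon/2$. The second derivatives of $\log\Phi_{\sigma'}$ and $\log\Phi_{\sigma''}$ are nonzero rational functions of degree $O(\sqrt\delta\,n)$. Hence, by Rolle's theorem, $X$ has $O(\sqrt\delta\,n)$ connected components. Let $J$ be one of them.

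The backward solution for $\sigma'$ is Gaussian up to time $wc$. Thus, $\Phi_{\sigma'}\lesssim c^{1/4}\|\rho_{wc}\|$ and $M(wc)\gtrsim c^{0.8-0.79}$ on $J$. In particular, $\rho$ is dominant at $wc$. The pairing for $\sigma'$ has constant sign on $J$. By Proposition~\ref{prop:dominant}~(c), the corresponding number $A$ avoids one of the two real half-axes, so its argument has oscillation at most $2\pi$. In the formula for this number, $\re L^\ast>0$ and $\Theta$ is linear in $\mu$ with slope $O(c)$. Hence $\arg L(wc)$ has oscillation $O(1+c|J|)$ on $J$. The same argument applies to $\rho^\ast$ and $\sigma''$, since the forward solution for $\sigma''$ is a bounded real multiple, nonzero on $J$, of a Gaussian one up to time $wc^\ast$.

Lemma~\ref{lem:count} now applies to $\sigma$ and $J$, with $n'\ge n-c-c^\ast$ and $D=O(1+\sqrt\delta\,n|J|)$. Summing over the components of $X$, we find that $E_\sigma$ has at least
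\[ (1-\varepsilon/2)\,n-O\bigl(n\sqrt\delta\,\log(1/\delta)\bigr) \]
distinct roots in $(-1,0)$. This is at least $(1-\varepsilon)n$ for small $\delta$.
\end{proof}

\begin{remark} \label{rem:left} \rm
Proposition~\ref{prop:dominant} is proven by compactness, so our constants are not explicit. It gives no information at times $t=ws$ of bounded size, where the heat equation is not a good approximation. A proof of Conjecture~\ref{conj:main} along these lines would need an exact analogue of Proposition~\ref{prop:cone} for the systems of Section~\ref{sec:formula}, which we have not found. Even the bound $\nu(\sigma)=o(n)$ remains open when, for instance, a bounded nonempty initial segment of $\sigma$ is followed by a part comparable to $n$.
\end{remark}

\end{document}
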